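\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers

\newtheorem*{thmm}{Theorem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\diam}{diam}

\title[Coarse embeddings of towers of covers]{Coarse embeddings of towers of covers:\\ special groups and three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every closed manifold of dimension at most three, and every closed manifold with virtually compact special fundamental group, has a cofinal tower of finite regular covers which embeds coarsely in Hilbert space. When the first Betti number is positive, the first eigenvalues can at the same time be made to decay at the optimal rate. In contrast, there is a finitely generated subgroup of $\F_2\times\F_2$ none of whose box spaces embeds.
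\end{abstract}

\maketitle

\section{Introduction}

Fix a closed connected Riemannian manifold $M$ and an epimorphism of $\pi_1(M)$ onto an infinite residually finite group $G$. A chain of finite index normal subgroups
\begin{equation*}\label{setup}\tag{$*$}
G=G_0\geqslant G_1\geqslant G_2\geqslant\cdots,\qquad \bigcap_n G_n=\{1\},
\end{equation*}
determines a tower of regular covers $M_n$ of $M$, with deck groups $\Gamma_n=G/G_n$ and degrees $d_n=\#\Gamma_n$. The family of Cayley graphs of the $\Gamma_n$, for a fixed finite generating set of $G$, is a {\it box space\/} of $G$. The chain is {\it cofinal\/} if every finite index subgroup of $G$ contains one of its terms. Writing $\lambda_1$ for the first non-zero eigenvalue of the Laplacian, one may ask whether the chain can be chosen so that
\begin{enumerate}
\item[(a)] $\lambda_1(M_n)\to0$;
\item[(b)] the $M_n$ embed uniformly coarsely in Hilbert space.
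\end{enumerate}
Condition (b) is much the stronger. While (a) says that the $\Gamma_n$ are not expanders, (b) prevents them from containing expanders.

Both conditions hold for amenable $G$. Arzhantseva and Guentner \cite{AG} proved (a) for the chain of iterated squares in $G=\F_2$, and showed that the resulting tower is not coarsely equivalent to one coming from an amenable group. With \v{S}pakula they then proved (b) for the same chain \cite{AGS}. Embeddable box spaces were later found for other chains in free groups and for semidirect products of finitely generated free groups by amenable groups (Khukhro \cite{Kh1,Kh2}), for certain wreath products (Cave, Dreesen and Khukhro \cite{CDK}), and for free products of amenable groups (Boucher \cite{Bo}).

For the tower to converge to the universal cover one must take $G=\pi_1(M)$. In that case (a) holds for hyperbolic three-manifolds by Agol's work \cite{Ag}, but as far as we know (b) has been open even for hyperbolic surfaces. Recall that a group is {\it virtually compact special\/} if a subgroup of finite index is the fundamental group of a compact special cube complex \cite{HW}.

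\begin{thmm}
Suppose that $G$ is virtually compact special, or is the fundamental group of a compact three-manifold. Then there is a cofinal chain \textup{(\ref{setup})} for which the $M_n$ embed uniformly coarsely in Hilbert space. Moreover:
\begin{enumerate}
\item[(i)] $\lambda_1(M_n)\to0$, and if $G$ is not amenable the tower is not uniformly coarsely equivalent to any tower coming from an amenable group.
\item[(ii)] If $G$ surjects onto $\Z$, and $\alpha$ is any positive function tending to infinity, the chain may be chosen so that in addition
\[ \lambda_1(M_n)\leqslant \alpha(d_n)/d_n^{2}\qquad(n\geqslant1). \]
Unless $G$ is virtually cyclic, no chain satisfies this with $\alpha$ bounded.
\end{enumerate}
\end{thmm}

In particular we may take $G=\pi_1(M)$ for every $M$ of dimension at most three with infinite fundamental group. This fails in dimension four, where $\pi_1(M)$ may be $SL_3(\Z)$. The theorem also covers right-angled Artin groups, cubulated hyperbolic groups \cite{Ag}, and closed arithmetic hyperbolic manifolds of simplest type in all dimensions \cite{BHW}.

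A compact special group embeds in a right-angled Artin group, so it is natural to expect the theorem for all finitely generated subgroups of these. Using the non-hyperlinear group from the recent preprint of Alekseev, Liu and Thom \cite{ALT}, we show that this is false.

\begin{thmm}
There is a finitely generated subgroup $G$ of $\F_2\times\F_2$, surjecting onto $\F_2$, for which no chain \textup{(\ref{setup})} satisfies \textup{(b)}.
\end{thmm}

The main step is Proposition~\ref{prop:hnn}, which builds finite quotients of a right-angled Artin group one generator at a time. Each new quotient is an extension of the previous one. Extensions can destroy embeddability \cite{AT}, and we avoid this by carrying through the induction an estimate for whole cosets of the standard subgroups.

\section{Embeddings and eigenvalues}

Metric spaces $X_n$ {\it embed uniformly coarsely\/} in Hilbert space if there are maps $f_n$ from $X_n$ to Hilbert space and non-decreasing functions $\rho_\pm\geqslant0$, tending to infinity, with
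\[ \rho_-(d(x,y))\leqslant\|f_n(x)-f_n(y)\|\leqslant\rho_+(d(x,y)) \]
for all $n$ and all $x,y\in X_n$. The families $(M_n)$ and $(\Gamma_n)$ are uniformly quasi-isometric \cite[\S3]{AG}, so we work with the latter.

For a group $\Gamma$ let $\Phi(\Gamma)$ be the set of positive definite functions $\phi:\Gamma\to[0,1]$ with $\phi(1)=1$. These are stable under products, pull-backs, and extension by zero from a subgroup. We view functions on a quotient of $G$ as functions on $G$, and always take $0<\e<1$.

Let $S,B\subset G$ be finite. A finite index normal subgroup $N$ is {\it $(S,\e,B)$-good\/} if some $\phi\in\Phi(G/N)$ satisfies
\[ \phi>1-\e\ \text{ on } S,\qquad \phi<\e\ \text{ outside } BN. \]
A statement holds for {\it cofinally many\/} $N$ if every finite index subgroup of $G$ contains a finite index normal subgroup $N$ of $G$ for which it holds. A finitely generated residually finite group has {\it Property E\/} if for all $S$ and $\e$ there is a finite set $B$ such that cofinally many $N$ are $(S,\e,B)$-good. The essential point is that $B$ does not depend on $N$.

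In this section we deduce the first theorem from the following two statements.

\begin{prop}\label{prop:special}
Virtually compact special groups have Property E.
\end{prop}

\begin{prop}\label{prop:three}
Fundamental groups of compact three-manifolds have Property E.
\end{prop}

The rate in (ii) comes from long cyclic covers, a familiar device (compare \cite{KV}). We must check that they do not spoil the embedding.

\begin{lem}\label{lem:cyclic}
Let $G$ have Property E and let $\chi:G\to\Z$ be an epimorphism. For all $S$ and $\e$ there is a finite $B$ such that, for cofinally many $N$, the subgroup $N\cap\chi^{-1}(m\Z)$ is $(S,\e,B)$-good for infinitely many $m$.
\end{lem}

\begin{proof}
Obtain $B$ from Property E for $S$ and $\e/2$. Choose an integer $\ell$ with $|\chi|<\e\ell/2$ on $S$ and $|\chi|<\ell$ on $B$. Let $N\leqslant\chi^{-1}(2\ell\Z)$ be $(S,\e/2,B)$-good, with function $\phi$, and let $m$ be a multiple of $2\ell$. For an interval $I$ of $\ell$ points in $\Z/m$ put $\theta(j)=\#(I\cap(I+j))/\ell$. Then $\theta\in\Phi(\Z/m)$, and $\phi\cdot(\theta\circ\chi)>1-\e$ on $S$.

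If this product is at least $\e$ at $g$, then $g\in bN$ with $b\in B$, and $\chi(g)\equiv j \pmod m$ with $|j|<\ell$. It follows that $\chi(b)\equiv j\pmod{2\ell}$, so $\chi(b)=j$. Hence $b^{-1}g\in N\cap\chi^{-1}(m\Z)$.
\end{proof}

\begin{proof}[Proof of the first theorem]
We use only that $G$ has Property E. Let $S$ be a finite generating set, and obtain $B_k$ for $S$ and $\e=4^{-k}$, $k\geqslant1$. Inductively choose an $(S,4^{-k},B_k)$-good subgroup $G_k$, with function $\phi_k$. We take it inside $G_{k-1}$ and inside every subgroup of index at most $k$, and so deep that $B_k\cup B_{k+1}$ injects into $G/G_k$. This chain is cofinal.

Write $\phi_k(x^{-1}y)=\langle\xi_k(x),\xi_k(y)\rangle$ with unit vectors $\xi_k(x)$, and define $f_n=\bigoplus_{k=1}^n2^{k/2}\xi_k$ on $\Gamma_n$. Then
\[ \|f_n(x)-f_n(y)\|^2=2\sum_{k=1}^n2^k\bigl(1-\phi_k(g)\bigr),\qquad g=x^{-1}y. \]
This is at most $2$ for $g\in S$, so the $f_n$ are uniformly Lipschitz. Suppose it is less than $2^j$, where $1\leqslant j\leqslant n$. For each $k$ with $j\leqslant k\leqslant n$ we then have $\phi_k(g)>1/2$, so $g\in b_kG_k$ with $b_k\in B_k$. Consecutive elements $b_k,b_{k+1}$ agree modulo $G_k$, and are therefore equal. Thus $g\in B_jG_n$. Consequently, for all $n$, the squared norm is at least $2^j$ once $d(x,y)$ exceeds both $\diam\Gamma_j$ and the lengths of the elements of $B_j$. This gives the embedding.

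Expanders do not embed uniformly coarsely in Hilbert space, so the Cheeger constants of the $\Gamma_n$ tend to zero. By Brooks \cite{Br} this implies $\lambda_1(M_n)\to0$. A box space of $G$ has Yu's Property A, a coarse invariant, exactly when $G$ is amenable \cite[Prop.~11.39]{Roe}. As in \cite{AG}, this completes (i).

For (ii) make the above choices using Lemma~\ref{lem:cyclic}, so that $G_n=N\cap\chi^{-1}(m\Z)$ with $m$ as large as we please. A fixed smooth map $u:M\to\R/\Z$ inducing $\chi$ lifts to $u_n:M_n\to\R/m\Z$. The function $\exp(2\pi iu_n/m)$ has mean zero, since a deck transformation multiplies it by $e^{2\pi i/m}$. Its gradient is at most $C/m$, with $C$ depending only on $u$. As $m\leqslant d_n\leqslant m[G:N]$, for large $m$ we obtain
\[ d_n^2\,\lambda_1(M_n)\leqslant C^2[G:N]^2\leqslant\alpha(d_n). \]

Finally, every chain satisfies $\lambda_1(M_n)\geqslant c\,\lambda_1(\Gamma_n)\geqslant c'(\diam\Gamma_n)^{-2}$ with $c,c'>0$ independent of $n$, by \cite{Bu} and \cite{DS} respectively. Let $\beta(R)$ be the cardinality of the $R$-ball of $G$. Packing $R$-balls along a longest geodesic of $\Gamma_n$ gives $d_n/\diam\Gamma_n\geqslant\beta(R)/(2R+1)$ for large $n$. If $G$ is not virtually cyclic the right side is unbounded in $R$, so $d_n^2\lambda_1(M_n)\to\infty$.
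\end{proof}

\section{Permanence}

In this section $G$ is finitely generated and residually finite. Call $H\leqslant G$ {\it fully separable\/} if all its finite index subgroups are closed in the profinite topology of $G$. In that case, given $K\leqslant H$ of finite index and a finite $B\subset G$, every sufficiently deep finite index normal subgroup $N$ of $G$ satisfies
\begin{equation}\label{eq:sep}
N\cap H\leqslant K,\qquad B\cap HN\subset H.
\end{equation}
A {\it virtual retract\/}, that is, a retract of a finite index subgroup, is fully separable. Indeed, its finite index subgroups are again virtual retracts, and retracts of residually finite groups are closed.

\begin{lem}\label{lem:sub}
Property E passes to finitely generated fully separable subgroups, and to finite direct products.
\end{lem}

\begin{proof}
If $S\subset H$, and $N$ is $(S,\e,B)$-good and satisfies (\ref{eq:sep}), then by restriction $N\cap H\leqslant K$ is $(S,\e,B\cap H)$-good in $H$. For direct products, multiply the functions on the factors.
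\end{proof}

Say that $G$ has Property E {\it along\/} $H$ if for every finite $S\subset H$ and every $\e$ there is a finite $B\subset H$ such that cofinally many $N\trianglelefteq G$ are $(S,\e,B)$-good. An {\it $(S,\e)$-F\o lner set for $H$\/} is a finite set $T\subset G$, with elements in distinct left cosets of $H$, such that
\[ \#\{\,t\in T: st\in TH\,\}>(1-\e)\,\#T\qquad\text{for all } s\in S. \]
The next lemma is a form of the usual averaging argument for amenable extensions; compare \cite{Kh1}.

\begin{lem}\label{lem:avg}
Suppose that for all $S$ and $\e$ there is a subgroup $H$ which admits an $(S,\e)$-F\o lner set and along which $G$ has Property E. Then $G$ has Property E. In particular this holds if $G$ is amenable.
\end{lem}

\begin{proof}
Given $S$ and $\e<1/3$, take $H$ and $T$, and put $k=\#T$. Obtain $B\subset H$ for the set $T^{-1}ST\cap H$ and the constant $\e/k$. Let $N$ be good for these data, with function $\theta$, and so deep that $u^{-1}t\notin BN$ for distinct $u,t\in T$. The function
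\[ \psi(g)=\sum_{u,t\in T}\theta(u^{-1}gt) \]
is non-negative and positive definite, and $k\leqslant\psi(1)\leqslant(1+\e)k$. Further, $\psi\geqslant(1-\e)^2k$ on $S$, while $\psi<\e k$ outside $TBT^{-1}N$. So $\psi/\psi(1)$ shows that $N$ is $(S,3\e,TBT^{-1})$-good. For the last assertion take $H=\{1\}$ and the characteristic functions of the subgroups $N$.
\end{proof}

\begin{lem}\label{lem:fin}
If a finite index subgroup $K$ of $G$ has Property E, so does $G$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sub} we may assume that $K$ is normal. By Lemma~\ref{lem:avg} it suffices to prove Property E along $K$. Let $T\ni1$ be a transversal. Given $S\subset K$ and $\e$, obtain $B$ from Property E of $K$ for $\bigcup_tt^{-1}St$ and $\e/\#T$. Let $N_0\leqslant K$ be any finite index normal subgroup of $G$ modulo which $\bigcup_ttBt^{-1}$ injects. Let $N_1\leqslant N_0$ be good in $K$, with function $\phi$. Put
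\[ N=\bigcap_{t\in T}tN_1t^{-1},\qquad\theta(x)=\prod_{t\in T}\phi(t^{-1}xt)\quad(x\in K), \]
and extend $\theta$ by zero. Then $\theta\in\Phi(G/N)$ and $\theta>1-\e$ on $S$. If $\theta(x)\geqslant\e$, then for every $t$ we have $x\in(tb_tt^{-1})(tN_1t^{-1})$ with $b_t\in B$. The elements $tb_tt^{-1}$ agree modulo $N_0$, so all equal $b_1$. Hence $x\in b_1N$.
\end{proof}

\begin{lem}\label{lem:quot}
Let $H\leqslant G$ have Property E. Suppose that every finite index subgroup of $G$ contains some $L\trianglelefteq G$ such that $G/L$ has Property E and $H\to G/L$ is injective with fully separable image. Then $G$ has Property E along $H$.
\end{lem}

\begin{proof}
Given $S\subset H$ and $\e$, obtain $B$ from Property E of $H$ for $S$ and $\e/2$. Let $N_0\trianglelefteq G$ have finite index, choose $L\leqslant N_0$, and regard $H$ as a subgroup of $G/L$. Obtain $B'$ from Property E of $G/L$, again for $S$ and $\e/2$. This set depends on $N_0$, and we must replace it by $B$.

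Choose an $(S,\e/2,B)$-good $K\trianglelefteq H$, with function $\phi_1$, such that $B\cup(B'\cap H)$ injects into $H/K$. Then choose an $(S,\e/2,B')$-good $N\leqslant N_0/L$, with function $\phi_2$, satisfying (\ref{eq:sep}) for $K$ and $B'$. View $\phi_1$ as a function on $HN/N$ and extend it by zero.

We have $\phi_1\phi_2>1-\e$ on $S$. If $\phi_1(g)\phi_2(g)\geqslant\e$, then $g\in b'N$ with $b'\in B'$, and $\phi_1(b')\geqslant\e$. The last inequality gives first $b'\in HN$, so that $b'\in H$, and then $b'\in BK$, so that $b'\in B$. Thus the preimage of $N$ in $G$ is $(S,\e,B)$-good.
\end{proof}

\section{Homology covers and special groups}

A {\it random partition\/} of a finite group $\Gamma$ is a probability measure on the equivalence relations on $\Gamma$ which is invariant under left translation. (See \cite{MR} for the related link between percolation and coarse embeddings.) For $Z\subset\Gamma$ let
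\[ p(Z)=\text{the probability that the class of $1$ meets $Z$}. \]
If $\Gamma=G/N$ we apply $p$ to elements and subsets of $G$ through their images. The function $g\mapsto p(g)$ belongs to $\Phi(\Gamma)$, and $1-p$ is symmetric and subadditive.

Let $G$ be finitely generated, and let $\cL$ be a family of subgroups which includes the trivial one. The {\it pair $(G,\cL)$ has Property E\/} if for all $S$ and $\e$ there is a finite $B$ such that, for cofinally many $N$, there is a random partition of $G/N$ with
\begin{itemize}
\item $p(s)>1-\e$ for $s\in S$;
\item $p(gP)<\e$ whenever $P\in\cL$ and $g\notin BPN$.
\end{itemize}
By subadditivity it suffices to check this for one finite generating set $S$.

For residually finite $G$, Property E of a pair implies Property E of $G$. Conversely, Property E of $G$ implies that of the pair with $\cL$ consisting of the trivial subgroup alone. Indeed, given $\phi\in\Phi(G/N)$, take $m$ independent centered Gaussian fields on $G/N$ with covariance $\phi(x^{-1}y)$, and partition according to their signs. Then $p(g)=(1-\pi^{-1}\arccos\phi(g))^m$. Fix $m$ with $(2/3)^m<\e$. Then $p<\e$ where $\phi<1/2$, and $p>1-\e$ where $\phi$ is close enough to $1$.

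\begin{prop}\label{prop:hnn}
Suppose that $(H,\cL)$ has Property E and that $L\in\cL$. Put
\[ G=\langle\,H,t\mid[t,L]=1\,\rangle,\qquad\cL^+=\cL\cup\{\,\langle P,t\rangle:P\in\cL\,\}. \]
Then $(G,\cL^+)$ has Property E.
\end{prop}

The proof uses the $\Z/2$-homology covers of \cite{AG,AGS}, in the following form. Let $F$ be free on a finite set $\Omega$, and for $\Delta\subset\Omega$ let $F_\Delta$ be the subgroup generated by $\Delta$. Let $K$ be a finite index subgroup of $F$ preserved by all endomorphisms, and let $K^{(2)}$ be the subgroup generated by the squares in $K$. Let $X$ be the Cayley graph of $F/K$, with edges labelled by $\Omega$.

For $f\in F$ let $c(f)$ be the set of edges traversed an odd number of times by the path from $1$ labelled $f$. We identify sets of edges with $1$-chains modulo $2$. The boundary of $c(f)$ determines $fK$, and $K/K^{(2)}=H_1(X;\Z/2)$. Hence
\[ c(f)=c(f')\iff fK^{(2)}=f'K^{(2)}. \]
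The next lemma extends the girth argument of \cite{AGS} from points to cosets.

\begin{lem}\label{lem:girth}
Suppose $K$ has no non-trivial element of length less than $2r$. Let $f\in F$ and $\Delta\subset\Omega$. Let $Y$ be the component of $fK$ in the graph obtained from $X$ by deleting the edges with labels outside $\Delta$, and let $z$ be the set of edges of $c(f)$ not in $Y$. Then:
\begin{enumerate}
\item[(a)] $z\subset c(f')$ for all $f'\in fF_\Delta$;
\item[(b)] if $\#z<r$, then $fF_\Delta K^{(2)}$ contains a word $w$ of length less than $r$ in the labels of the edges of $z$ and their inverses.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) holds because a path from $fK$ labelled by an element of $F_\Delta$ stays in $Y$.

For (b), collapse $Y$ to a vertex. We claim that the resulting graph $X/Y$ has no cycle of length less than $r$. Such a cycle comes from a reduced path in $X$ with no edge in $Y$, which either is closed or has both ends in $Y$. Let $u\neq1$ be its label. In the first case $u\in K$, which is impossible. In the second case $u\in F_\Delta K$, while $u\notin F_\Delta$ because the first edge is not in $Y$. The retraction $\rho:F\to F_\Delta$ killing $\Omega\setminus\Delta$ preserves $K$. So $\rho(u)^{-1}u$ is a non-trivial element of $K$ of length less than $2r$, again impossible.

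Thus $z$ is a forest in $X/Y$, and its boundary is the sum of the images of $1$ and $Y$. It is therefore an arc between these vertices, empty if they coincide. Lift it to a path in $X$ from $1$ to $Y$, with label $w$. Now $c(f)+c(w)$ is a chain in the connected graph $Y$ with boundary $wK+fK$. Any such chain is the class modulo $2$ of a path in $Y$ from $wK$ to $fK$. The label $v$ of this path lies in $F_\Delta$, and $c(wv)=c(f)$.
\end{proof}

The way in which a partition of the quotient is lifted below is modelled on the lifting of walls to wreath products in \cite{CSV}.

\begin{proof}[Proof of Proposition~\ref{prop:hnn}]
Fix a finite generating set $S$ of $H$ and $\e$, and obtain $B_0\subset H$ from Property E of $(H,\cL)$. Choose $q\in(1-\e,1)$ and an integer $r$ with $q^r<\e$. Let $B$ be the finite set of products
\[ (a_1t^{\pm1}a_1^{-1})\cdots(a_kt^{\pm1}a_k^{-1})\,b,\qquad0\leqslant k<r,\quad a_i,b\in B_0. \]

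{\it The quotient.} Let $N_0\trianglelefteq G$ have finite index. Choose $N_H\leqslant N_0\cap H$ and a random partition $\sim$ of $\bar H=H/N_H$ as in the definition, and write $p_H$ for its probabilities. Bars denote images in $\bar H$. Let $\Omega=\bar H/\bar L$, with base point $\omega_0=\bar L$, and let $F$ be free on $\Omega$. The quotient of $G$ by the normal closure of $N_H$ is
\[ \langle\,\bar H,t\mid[t,\bar L]=1\,\rangle=F\rtimes\bar H, \]
where $\bar H$ permutes the basis and $t$ corresponds to $\omega_0$.

Let $K$ be the intersection of the kernels of all homomorphisms from $F$ to a large symmetric group. It is preserved by all endomorphisms. If the symmetric group is large enough, $K$ lies in the image of $N_0$ and has no non-trivial element of length less than $2r$. Then
\[ \Gamma=(F/K^{(2)})\rtimes\bar H \]
is a finite quotient of $G$ whose kernel lies in $N_0$.

{\it The partition.} Independently of $\sim$, let $U$ be a random set of edges of $X$ containing each edge independently with probability $q$. The label of an edge is a coset of $\bar L$, hence a subset of $\bar H$. For a class $C$ of $\sim$ let $U_C$ consist of the edges in $U$ whose label meets $C$. Declare
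\[ (f,h)\approx(f',h')\iff h,h'\text{ lie in the same class $C$, and }c(f)+c(f')\subset U_C. \]
This is an equivalence relation on $\Gamma$.

An element $\gamma=(f_0,h_0)$ acts on $X$ by the graph automorphism $x\mapsto f_0\,h_0(x)$, which changes each label $\omega$ to $h_0\omega$. Multiplying $(f,h)$ and $(f',h')$ on the left by $\gamma$ moves $c(f)+c(f')$ by this automorphism. So $\gamma$ carries the relation built from $({\sim},U)$ to the one built from $(h_0{\sim},\gamma U)$, which has the same law. Thus $\approx$ is a random partition. For $s\in S$ we have $p(s)=p_H(s)>1-\e$. Since $\omega_0$ contains $1$, we have $p(t)=q>1-\e$.

{\it The estimate.} A left coset in $\Gamma$ of the image of $P$ or of $\langle P,t\rangle$, for $P\in\cL$, has the form
\[ Z=\{\,(f',h'):f'\in fF_\Delta,\ h'\in h\bar P\,\}, \]
with $\Delta=\emptyset$ or $\Delta=h\bar P\omega_0$ respectively. Define $z$ as in Lemma~\ref{lem:girth}, and let $C$ be the class of $1$ in $\bar H$. If the class of $1$ in $\Gamma$ meets $Z$, then $C$ meets $h\bar P$, and $z\subset U_C$ by part (a) of that lemma. So $p(Z)\geqslant\e$ has three consequences:
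\begin{itemize}
\item $p_H(h\bar P)\geqslant\e$, whence $h\bar P$ contains $\bar b$ for some $b\in B_0$;
\item $q^{\#z}\geqslant\e$, whence $\#z<r$;
\item $p_H(\omega)\geqslant\e$ for every label $\omega$ occurring in $z$, whence $\omega=\bar a\omega_0$ for some $a\in B_0$, because $L\in\cL$.
\end{itemize}
With $w$ as in part (b) of the lemma, $(w,\bar b)$ lies in $Z$ and is the image of an element of $B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:special}]
Equip a finitely generated right-angled Artin group with the family of subgroups generated by subsets of its standard generators. This pair is obtained from the trivial group by repeating the operation of Proposition~\ref{prop:hnn}, so it has Property E. Being residually finite, the group itself has Property E. By Haglund and Wise \cite{HW}, a virtually compact special group has a finite index subgroup which is a virtual retract of such a group. Apply Lemmas~\ref{lem:sub} and~\ref{lem:fin}.
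\end{proof}

Boucher \cite{Bo} asked whether the existence of an embeddable box space passes to free products. The following is the corresponding statement for Property E.

\begin{lem}\label{lem:free}
If $A_1$ and $A_2$ have Property E, so does $A_1*A_2$.
\end{lem}

\begin{proof}
The group $H=A_1\times A_2$ has Property E. By Proposition~\ref{prop:hnn} with $L$ trivial, so does the residually finite group $H*\langle t\rangle$. Its index two subgroup $H*tHt^{-1}*\langle t^2\rangle$ retracts onto $A_1*tA_2t^{-1}$, and Lemma~\ref{lem:sub} applies.
\end{proof}

\section{Three-manifolds}

Many three-manifold groups are not virtually compact special. We treat them by averaging over F\o lner sets for free subgroups, an idea used by Lubotzky and Shalom \cite{LS} to approximate unitary representations by finite ones. We refer to \cite{AFW} for geometrization and its standard consequences, including residual finiteness.

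Let $G=\pi_1(W)$, with $W$ a compact three-manifold. Since $W$ is a retract of its double, Lemmas~\ref{lem:sub}, \ref{lem:fin} and~\ref{lem:free} allow us to assume that $W$ is closed, orientable and prime, and to pass to finite covers. If $G$ is virtually solvable, Lemma~\ref{lem:avg} applies. If $W$ is hyperbolic, $G$ is virtually compact special \cite{Ag}.

In the remaining cases, after passing to a finite cover, $W$ is cut by a non-empty family of disjoint incompressible tori into pieces of two kinds. These are cusped hyperbolic manifolds, and products $\Sigma\times S^1$ with $\Sigma$ an orientable surface of negative Euler characteristic. The groups of the tori are separable in $G$ \cite{LN} and have infinite index in the groups of the pieces. So in a further finite cover every piece has at least two boundary components, and then some torus is non-separating. We assume all this from now on.

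Let $\cT$ be the Bass--Serre tree of this decomposition, with vertex stabilizers $G_v$ and edge stabilizers $G_e\cong\Z^2$. Call a finitely generated free subgroup $H\leqslant G$ {\it admissible\/} if it acts cocompactly on a subtree $\cT_H$ and, for each vertex $v$ of $\cT_H$:
\begin{enumerate}
\item[(A1)] $H_v=H\cap G_v$ is finitely generated, and meets $G_e$ trivially for every edge $e$ of $\cT$ at $v$;
\item[(A2)] there is a finite index subgroup $K_v\leqslant G_v$ such that edges of $\cT_H$ at $v$ lying in one $K_v$-orbit lie in one $H_v$-orbit.
\end{enumerate}

\begin{lem}\label{lem:adm}
For all $S$ and $\e$, some admissible subgroup admits an $(S,\e)$-F\o lner set.
\end{lem}

\begin{proof}
We use two observations. First, an $(S,\e)$-F\o lner set for an increasing union of subgroups is one for all late terms of the union. Second, if $T$ is one for $J$, and $D\trianglelefteq J$ with $J/D$ amenable, then $TT'$ is one for $D$. Here $T'\subset J$ represents a subset of $J/D$ sufficiently invariant under $T^{-1}ST\cap J$.

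Consider the infinite cyclic cover of $W$ dual to a non-separating torus. It is exhausted by compact connected unions of pieces. By the two observations, the fundamental group $J$ of one such union $W'$ admits an $(S,\e)$-F\o lner set. The group $J$ acts cocompactly on a subtree $\cT_J$, and contains $G_v$ for each vertex $v$ of $\cT_J$.

The manifold $W'$ is irreducible with non-empty toral boundary. Every such manifold virtually fibers over the circle, by work of Wang--Yu, Agol, Wise and Przytycki--Wise; see \cite{PW,AFW}. So $J$ has a finite index subgroup $F\rtimes\Z$ with $F$ finitely generated and free. For the edges $e$ meeting $\cT_J$, the groups $F\cap G_e$ are cyclic and fall into finitely many conjugacy classes of $F\rtimes\Z$. The lower central series of $F$ has trivial intersection and torsion-free quotients, so one of its terms meets all these groups trivially. Let $D$ be the intersection of the finitely many $J$-conjugates of this term. Then $D$ is free, $J/D$ is virtually polycyclic, and $D$ admits an $(S,\e)$-F\o lner set.

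The graph of groups $D\backslash\cT_J$ has trivial edge groups. Exhaust it by finite connected subgraphs, and exhaust the vertex groups by finitely generated subgroups. This writes $D$ as an increasing union of finitely generated free groups $H$. Each acts cocompactly on a subtree $\cT_H\subset\cT_J$, satisfies (A1), and has $H\backslash\cT_H\to D\backslash\cT_J$ injective. One of them admits an $(S,\e)$-F\o lner set.

To check (A2), let $e_1,\dots,e_k$ represent the $H_v$-orbits of edges of $\cT_H$ at $v$. By the injectivity just noted, they lie in distinct orbits of $D_v=D\cap G_v$. So if $e_j=ge_i$ with $g\in G_v$ and $i\neq j$, then $g\notin D_vG_{e_i}$. By Mal'cev's theorem every subgroup of the virtually polycyclic group $G_v/D_v$ is separable. Hence there is a finite index normal subgroup $K_v\geqslant D_v$ of $G_v$ under which the $e_i$ still lie in distinct orbits.
\end{proof}

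Let $L_n$ be the subgroup of $G$ generated by the $n$-th powers of the elements of all the $G_e$. Let $L_{v,n}\trianglelefteq G_v$ be defined in the same way using only the edges at $v$. We say {\it for divisible $n$\/} to mean for all multiples $n$ of some positive integer.

\begin{lem}\label{lem:fill}
Let $H$ be admissible. For divisible $n$, the group $\bar G=G/L_n$ is hyperbolic and virtually compact special, and $H$ embeds in it as a quasiconvex subgroup.
\end{lem}

\begin{proof}
Put $\bar G_v=G_v/L_{v,n}$. The theory of Dehn filling gives, for divisible $n$:
\begin{enumerate}
\item[(1)] $G_e/G_e^n$ embeds in $\bar G_v$ for each edge $e$ at $v$;
\item[(2)] $\bar G_v$ is hyperbolic and virtually compact special;
\item[(3)] for $v$ in $\cT_H$, the group $H_v$ embeds quasiconvexly in $\bar G_v$.
\end{enumerate}
Only finitely many orbits of vertices are involved, so we may consider one vertex at a time.

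For a hyperbolic piece, $G_v$ is hyperbolic relative to its cusp groups, and (1) is part of the filling theorem \cite{GM,Os}. The group $G_v$ is virtually compact special \cite{Wi}, so (2) is the relative special quotient theorem \cite[Thm.~15.6]{Wi}; see also \cite[Thm.~2]{Ei}. By (A1), $H_v$ has no parabolics, so it is not a virtual fiber. By tameness and the covering theorem it is geometrically finite \cite{AFW}, hence relatively quasiconvex \cite{Hr}. In a torsion-free relatively hyperbolic group, a relatively quasiconvex subgroup without parabolics embeds in all sufficiently long fillings, with relatively quasiconvex image \cite[Props.~4.3, 4.4]{AGM}. The filled peripheral groups are finite, so (3) follows.

For a product piece, $\bar G_v$ is the product of $\Z/n$ with the cocompact Fuchsian group obtained from $\pi_1(\Sigma)$ by killing the $n$-th powers of the boundary curves. This gives (1) and (2). By (A1), $H_v$ projects injectively to $\pi_1(\Sigma)$, and its image meets the conjugates of the boundary groups trivially. The same result of \cite{AGM}, applied to $\pi_1(\Sigma)$, gives (3).

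By (1), $\bar G$ is the fundamental group of a finite graph of groups with vertex groups $\bar G_v$ and finite edge groups. Its tree is $L_n\backslash\cT$, and $L_n\cap G_v=L_{v,n}$. Dividing each $\bar G_v$ by a torsion-free compact special normal subgroup of finite index maps $\bar G$ onto a virtually free group. The preimage of a free subgroup of finite index is a free product of finitely many hyperbolic compact special groups. So $\bar G$ is hyperbolic and virtually compact special.

For divisible $n$ we also have $L_{v,n}\leqslant K_v$. Suppose two edges $e,e'$ of $\cT_H$ at $v$ have the same image in $L_n\backslash\cT$. They lie in one $L_{v,n}$-orbit, so (A2) gives $e'=he$ with $h\in H_v$. Then $h\in L_{v,n}G_e$ has finite order in $\bar G_v$, and $h=1$ by (3). Thus the map of trees $\cT_H\to L_n\backslash\cT$ is locally injective, hence injective. An element of $H\cap L_n$ therefore fixes each vertex $v$ of $\cT_H$, and so lies in $H_v\cap L_{v,n}=\{1\}$.

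Finally, let $\bar G$ act geometrically on the associated tree of spaces, whose edge spaces are bounded and whose vertex spaces are quasiconvex. Fix a point $x$ over a vertex of $\cT_H$. A geodesic between points of $Hx$ crosses in turn the edge spaces over a path in $\cT_H$. By cocompactness, the edge spaces over $\cT_H$ at a vertex $v$ lie uniformly close to a single $H_v$-orbit in $Hx$, and these orbits are uniformly quasiconvex by (3). So the geodesic stays uniformly close to $Hx$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}]
Let $H$ be admissible. Every finite index subgroup of $G$ contains $L_n$ for divisible $n$. The free group $H$ and the groups $G/L_n$ of Lemma~\ref{lem:fill} have Property E by Proposition~\ref{prop:special}. Quasiconvex subgroups of hyperbolic virtually compact special groups are separable \cite{HW}, so $H$ is fully separable in $G/L_n$. By Lemma~\ref{lem:quot}, $G$ has Property E along $H$. Now apply Lemmas~\ref{lem:adm} and~\ref{lem:avg}.
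\end{proof}

\section{Non-embeddable towers}

A countable group is {\it hyperlinear\/} if it embeds in the unitary group of a tracial ultraproduct of matrix algebras. By \cite{ALT} there is a group which is not hyperlinear. Hyperlinearity is a local property and passes to limits of marked groups, so there is a finitely presented example.

Bridson \cite{Bri} constructed a finitely presented acyclic group $Q$, without non-trivial finite quotients, which contains every finitely presented group. Thus $Q$ is not hyperlinear. Write $Q=F/R$, with $F$ free of finite rank at least two, and let
\[ G=\{\,(a,b)\in F\times F: aR=bR\,\}. \]
This group embeds in $\F_2\times\F_2$ and surjects onto $\F_2$. Since $Q$ is finitely presented, $G$ is finitely generated. Since $Q$ has no non-trivial finite quotients and $H_2(Q;\Z)=0$, the inclusion of $G$ in $F\times F$ induces an isomorphism of profinite completions, by the criterion of Platonov and Tavgen \cite{PT}. The second theorem now follows from:

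\begin{prop}
If some box space of $G$ embeds uniformly coarsely in Hilbert space, then $Q$ is hyperlinear.
\end{prop}

\begin{proof}
Each map $G\to\Gamma_n$ extends uniquely to $F\times F$, and the kernels of these extensions are nested. Their intersection is a normal subgroup meeting $G$ trivially. It therefore centralizes the normal subgroup $R\times R\leqslant G$, and so is trivial. It follows that for $g\in(F\times F)\setminus G$ the length of the image of $g$ in $\Gamma_n$, measured in the generators of $G$, tends to infinity.

Let $f_n$ be the embeddings. For $\delta>0$ the functions
\[ \phi_{n,\delta}(g)=\frac1{\#\Gamma_n}\sum_{x\in\Gamma_n}\exp\bigl(-\delta\|f_n(xg)-f_n(x)\|^2\bigr) \]
are positive definite on $F\times F$. For $g\notin G$ they tend to $0$ as $n\to\infty$. For $g\in G$ they tend to $1$ as $\delta\to0$, uniformly in $n$. So the characteristic function of $G$ is a pointwise limit of normalized positive definite functions factoring through finite groups. Hence it defines a state on $C^*(F)\otimes_{\min}C^*(F)$.

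This function is $(a,b)\mapsto\tau(ab^{-1})$, where $\tau$ is the trace on $C^*(F)$ given by the characteristic function of $R$. By Kirchberg's characterization of amenable traces \cite[Thm.~6.2.7]{BO}, continuity for the minimal norm yields unital completely positive maps from $C^*(F)$ to matrix algebras which are asymptotically multiplicative in the normalized Hilbert--Schmidt norm, and whose normalized traces converge to $\tau$. These give a homomorphism from $F$ to the unitary group of a tracial ultraproduct, with kernel exactly $R$.
\end{proof}

\begin{rem}
Heredity of embeddable box spaces to subgroups is asserted in \cite[\S3]{Bo}. The argument given there applies to the metric inherited from the finite quotients of the ambient group. That metric can be much smaller than the word metric from the subgroup's own generators, as it is here.
\end{rem}

Two questions remain. The proof of the first theorem gives no explicit lower bound $\rho_-$, and we do not know whether a closed hyperbolic surface has a cofinal tower of regular covers which embeds in $L^1$ with bounded distortion. Nor does the method apply to closed hyperbolic manifolds of dimension at least four whose fundamental groups are not known to be virtually compact special.

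\end{document}
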